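\documentclass[11pt,twoside]{amsart}

\usepackage{amsfonts,amssymb}

\title{Connectedness for moduli of pairs and of one-dimensional sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem*{MainTheorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}[Remark]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\DeclareMathOperator{\Hom}{Hom}
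\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\finis}{\phantom{x}\hfill{\vrule height5pt width5pt depth0pt}\bigskip}

\begin{document}

\begin{abstract}
We prove that the Pandharipande--Thomas spaces of stable pairs on $\PP^n$ and
the Simpson moduli spaces of one-dimensional semistable sheaves on $\PP^n$ are
connected, for all degrees and Euler characteristics and in every
characteristic. For pairs, this analogue of Hartshorne's theorem on Hilbert
schemes holds for sheaves of any dimension and with any number of sections.
Over the complex numbers we also obtain connectedness for one-dimensional pairs
with an arbitrary stability parameter, and for semistable sheaves of any rank on
$\PP^3$ with $c_1=c_2=0$.
\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert scheme of subschemes of $\PP^n$ with a given Hilbert polynomial can
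have many irreducible components, and there is no general description of them.
Hartshorne proved in \cite{Hartshorne} that it is nevertheless always connected.
Pardue \cite{Pardue} refined this to graded ideals and submodules with a given
Hilbert function, and Kim and Pandharipande \cite{KP} proved connectedness for
spaces of stable maps to homogeneous varieties.

Curves in $\PP^n$ can also be parameterized by pure sheaves, in two standard
ways. One is Simpson's moduli space $M_n(P)$ of semistable sheaves with Hilbert
polynomial $P(m)=dm+\chi$, see \cite{SimpsonI}. The other is the space of stable
pairs of Pandharipande and Thomas \cite{PT1}, whose construction goes back to Le
Potier \cite{LePotierSC}. It is a special case of Koll\'ar's space $Q_n(\cE,P)$
of quotient husks \cite{Kollar}, which parameterizes homomorphisms
$$\alpha:\cE\lra F$$
from a fixed sheaf $\cE$ to a pure sheaf $F$ with Hilbert polynomial $P$, such
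that $\coker\alpha$ has smaller dimension than $F$. Stable pairs are the case
$\cE=\cO$ and $\deg P=1$.

Whether moduli spaces of semistable sheaves are connected is an open question
already on $\PP^3$, see the introduction of \cite{GJ}. For one-dimensional
sheaves on the plane, Le Potier \cite{LePotier1} proved that $M_2(dm+\chi)$ is
irreducible. On $\PP^3$ the results we know of rest on a classification in small
degree. Freiermuth and Trautmann \cite{FT} described $M_3(3m+1)$, Choi, Chung
and Maican \cite{CCM} described $M_3(4m+1)$, and Jardim, Maican and Tikhomirov
\cite{JMT} found the components of $M_3(dm)$ for $d\leq 4$. Spaces of stable
pairs on $\PP^3$ have likewise been treated one class at a time, for instance by
Rezaee \cite{Rezaee} for sextics of genus four and by Ma and Yang \cite{MY} for
quintics of genus two. For torsion free sheaves of rank two with special Chern
classes, connectedness is proved in \cite{AJT,AJO}.

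In this paper we settle the question for all one-dimensional sheaves, and for
pairs of every dimension.

\begin{MainTheorem}
Let $k$ be an algebraically closed field of any characteristic and let $n\geq1$.
\begin{enumerate}
\item If $\cE$ is a direct sum of line bundles on $\PP^n_k$, then $Q_n(\cE,P)$
is connected for every $P$. In particular, all Pandharipande--Thomas spaces of
$\PP^n_k$ are connected.
\item The space $M_n(dm+\chi)$ is connected for all $d\geq 1$ and $\chi\in\Z$.
\end{enumerate}
\end{MainTheorem}

Hartshorne's deformations create components of smaller dimension, and so they do
not stay inside these spaces. We keep one of his tools, the distraction of a
monomial ideal (see also \cite{Pardue,BCR}), and apply it to the free resolution
of a multigraded module. This deforms a torus fixed sheaf to one with reduced
support, which can be projected into $\PP^{r+1}$, where $r=\deg P$, without
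losing stability. For pairs on a hypersurface we then find degenerations which
lower the degree of a quotient of rank one on a hyperplane. When that degree is
zero, the hyperplane can be removed and we conclude by induction.

Over $\C$ we also prove connectedness for all the spaces of $\delta$-semistable
pairs which link $Q_n(\cO,dm+\chi)$ to $M_n(dm+\chi)$, and for the moduli spaces
of quasi-trivial sheaves of \cite{GJ} on $\PP^n$, $n\geq3$. We do not decide
whether $M_n(P)$ is always connected when $\deg P\geq 2$. We only reduce that
question to the cases $n=\deg P$ and $n=\deg P+1$.

Section~\ref{basics} recalls the moduli spaces and collects three lemmas. The
reduction to hypersurfaces is carried out in Section~\ref{reduction}, and
Section~\ref{pairs} proves part (1) of the theorem. Part (2) and the further
applications are in Section~\ref{consequences}.

\section{Moduli spaces and first properties}
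\label{basics}

Let $S=k[x_0,\dots,x_n]$, and let $T\subseteq GL_{n+1}$ be the diagonal torus.
Sheaves are coherent, and $\widetilde N$ is the sheaf on $\PP^n$ associated with
a graded module $N$. We fix a non-zero polynomial $P$ of degree $r$ and write its
leading coefficient as $d/r!$. The number $d$ is the multiplicity. The empty
space counts as connected, and \emph{component} means connected component unless
we say otherwise.

An \emph{$\cE$-pair} is a homomorphism $\alpha:\cE\to F$ where $F$ is pure of
dimension $r$ and $\alpha$ is surjective at the generic points of the support of
$F$. For $\cE=\cO$ we simply speak of a \emph{pair} $(F,s)$, with $s\in H^0(F)$.
By \cite[Theorem 10]{Kollar} the $\cE$-pairs with Hilbert polynomial $P$ have a
fine moduli space $Q_n(\cE,P)$, which is a proper algebraic space. The proof of
that theorem shows that an $\cE$-pair over the fraction field of a discrete
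valuation ring extends to a flat family of $\cE$-pairs over the ring. In
characteristic zero $Q_n(\cE,P)$ is projective \cite{Lin}.

The semistable sheaves with Hilbert polynomial $P$ have a projective coarse
moduli space $M_n(P)$, see \cite{SimpsonI,Langer}. Its points correspond to the
isomorphism classes of polystable sheaves.

Finally let $k=\C$, $P=dm+\chi$ and let $\delta>0$ be rational. A pure sheaf $F$
with Hilbert polynomial $P$, together with a section $s\neq0$, is
\emph{$\delta$-semistable} if
$$\frac{\chi(G)+\epsilon(G)\delta}{d(G)}\leq\frac{\chi+\delta}{d}$$
for all subsheaves $G\neq0$. Here $d(G)$ is the multiplicity of $G$, and
$\epsilon(G)$ is $1$ if $s\in H^0(G)$ and $0$ otherwise. There is a projective
coarse moduli space $M_n^\delta(P)$, whose points again correspond to the
polystable objects, see \cite{LePotierSC} and \cite[Theorem 1]{Lin}.

We write $\cM_n$ for any one of the spaces
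$$Q_n(\cO,P),\qquad M_n(P),\qquad M_n^\delta(P).$$
The objects of the corresponding moduli problem are called \emph{admissible}. We
denote them by $(F,s)$, with $s=0$ in the case of $M_n(P)$. In a flat family,
being admissible or being an $\cE$-pair is an open condition. Hence the members
satisfying this condition in a flat family over an irreducible base all lie in
one component. The group $GL_{n+1}$ acts on all these spaces, and it preserves
each component because it is connected.

We need Borel's fixed point theorem for algebraic spaces.

\begin{Lemma}\label{fixed}
Let a connected solvable linear algebraic group $B$ act on a proper algebraic
space. Then every non-empty closed $B$-stable subset contains a fixed point.
\end{Lemma}

Proof. Let $B'$ be a connected normal subgroup of codimension one. By induction
the subset contains a point $y$ fixed by $B'$. The closure of $B\cdot y$ is a
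proper algebraic space of dimension at most one, hence a scheme, and
\cite[Theorem 10.4]{Borel} applies to it.\finis

\begin{Lemma}\label{extend}
Let $G$ be a pure sheaf of dimension $r$ on $\PP^n$.
\begin{enumerate}
\item If $(F,\alpha)$ is an $\cE$-pair and $\mu:F\to G$ satisfies $\mu\alpha=0$,
then $\mu=0$.
\item Let $R=k[t]_{(t)}$ and $K=k(t)$, and let $(\cF,\alpha)$ be a flat family
of $\cE$-pairs over $R$. Let $\mu:\cF_K\to G_K$ be a homomorphism such that
$\mu\alpha$ extends to $\cE_R\to G_R$. Then $\mu$ extends to $\cF\to G_R$.
\end{enumerate}
\end{Lemma}

Proof. In (1) the image of $\mu$ is a quotient of $\coker\alpha$. It has
dimension less than $r$, and so it is zero. For (2) choose $j\geq0$ minimal such
that $t^j\mu$ extends to a homomorphism $\mu':\cF\to G_R$. If $j>0$, then
$\mu'\alpha$ vanishes on the special fibre. By (1) so does $\mu'$. Thus $\mu'$
is divisible by $t$, contrary to the choice of $j$.\finis

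A \emph{multigraded module} is a finitely generated $\Z^{n+1}$-graded
$S$-module. We regard it as a graded module through the total degree
$|\ba|=\sum_i a_i$. For stable sheaves on complex toric varieties the next lemma
is due to Kool \cite{Kool}.

\begin{Lemma}\label{multigraded}
Every component of $\cM_n$ contains an admissible object $(\widetilde N,s)$,
where $N$ is a multigraded module and $s\in N$ has multidegree $0$.
\end{Lemma}

Proof. By Lemma~\ref{fixed} the component contains a point fixed by $T$. Let
$(F,s)$ be the corresponding pair or polystable object. Then
$t^*(F,s)\simeq(F,s)$ for all $t\in T$. Choose $m$ such that $F(m)$ is generated
by $V=H^0(F(m))$, and let $L$ be the kernel of the homomorphism
$$E:=S\oplus(V\otimes S(-m))\lra\bigoplus_jH^0(F(j))$$
given by $s$ and by multiplication. Then $N=E/L$ satisfies $\widetilde N=F$.

The group $T\times GL(V)$ acts on $E$, fixing the generator of the first
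summand. Let $\Gamma$ be the reduced stabilizer of $L$. An isomorphism
$t^*(F,s)\simeq(F,s)$ induces an element $g\in GL(V)$ with $(t,g)\in\Gamma$. So
$\Gamma\to T$ is surjective, and by \cite[Proposition 11.14]{Borel} a maximal
torus $T'$ of $\Gamma$ maps onto $T$. Therefore $N$ is graded by
$X^*(T')\times\Z$, where the second factor records the usual degree. The degrees
of $x_0,\dots,x_n$ are a basis of a subgroup $A\simeq\Z^{n+1}$.

The part of $N$ with degrees in a given coset of $A$ is a submodule, and $N$ is
the direct sum of these parts. In each coset choose a representative with second
coordinate zero, taking $0$ for $A$ itself. Subtracting these representatives
gives the required multigrading.\finis

\section{Every component contains a sheaf on a hypersurface}
\label{reduction}

We first deform a multigraded module by changing the differentials in a free
resolution while keeping its terms. For monomial ideals this is the distraction
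of \cite{Hartshorne,Pardue,BCR}. For modules it is a variant of the polarization
of Bruns and Herzog \cite{BH}.

Let $N$ be a multigraded module and let $C_\bullet$ be a finite resolution of $N$
by multigraded free modules. We do not require it to be minimal, so that
homogeneous generators and relations may be prescribed. Let $q$ be a large
integer, such that in particular the degrees of all basis elements of
$C_\bullet$ lie in $[-q,q]^{n+1}$. Let $\mathbb L$ be the affine space of all
families of linear forms
$$\ell=(\ell_{ij}),\qquad 0\leq i\leq n,\quad -q\leq j<q.$$
For $\ba\leq\bb$ in $[-q,q]^{n+1}$ put
$$\ell^{[\ba,\bb)}=\prod_{i=0}^n\ \prod_{a_i\leq j<b_i}\ell_{ij}.$$
Replace $S(-\ba)$ by the graded module $S(-|\ba|)$, and the homomorphism
$x^{\bb-\ba}:S(-\bb)\to S(-\ba)$ by multiplication with $\ell^{[\ba,\bb)}$. Since
$\ell^{[\ba,\bb)}\ell^{[\bb,\bc)}=\ell^{[\ba,\bc)}$, this defines a $k$-linear
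functor on the multigraded free modules with basis degrees in $[-q,q]^{n+1}$. It
takes $C_\bullet$ to a complex $C_\bullet(\ell)$, and we put
$N(\ell)=H_0(C_\bullet(\ell))$. At the point $\ell^0$ with $\ell^0_{ij}=x_i$ we
recover $C_\bullet$ and $N$.

We call $\ell$ \emph{general} if any $n+1$ of the forms $\ell_{ij}$ are linearly
independent. This is a non-empty open condition. An \emph{arrangement} is a
reduced finite union of linear subspaces of dimension $r$. A sheaf \emph{lives
on} an arrangement $X$ if it is annihilated by the ideal of $X$.

\begin{Lemma}\label{distraction}
\begin{enumerate}
\item The sheaves $\widetilde{N(\ell)}$ form a flat family over an open
neighbourhood $U$ of $\ell^0$ in $\mathbb L$.
\item Let $\dim\widetilde N=r<n$ and let $q$ be large enough. If $\ell$ is
general and $\widetilde{N(\ell)}$ is pure of dimension $r$, then it lives on an
arrangement.
\end{enumerate}
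\end{Lemma}

Proof. The complexes $C_\bullet(\ell)$ define a bounded complex of vector bundles
on $\PP^n\times\mathbb L$. Its restriction to the fibre over $\ell^0$ is exact in
positive degrees. Applying the local criterion \cite[Theorem 22.5]{Matsumura}
successively, starting from the left end of the complex, we see that its zeroth
homology is flat over $\mathbb L$ at all points of this fibre. The flat locus is
open and $\PP^n$ is proper, which gives (1).

For (2) put $w_i=\prod_j\ell_{ij}$, and let $J\subseteq\{0,\dots,n\}$ have $r+2$
elements. The support of $N$ in $\A^{n+1}$ is a union of coordinate subspaces of
dimension at most $r+1$. Hence $\prod_{i\in J}x_i$ acts nilpotently on $N$. Let
$S(-\ba)$ be one of the summands of $C_0$, and define $\bb$ by $b_i=q$ for
$i\in J$ and $b_i=a_i$ otherwise. For large $q$ the homomorphism
$$S(-\bb)\stackrel{x^{\bb-\ba}}{\lra}S(-\ba)\subseteq C_0$$
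factors through $C_1\to C_0$. We apply the functor to this factorization and
find that $\ell^{[\ba,\bb)}$ annihilates the corresponding generator of
$N(\ell)$. Thus $\prod_{i\in J}w_i$ annihilates $N(\ell)$ for every such $J$.

It follows that at least $n-r$ of the $w_i$ vanish at each point of the support.
So the support is contained in the arrangement $X$ formed by the subspaces
$$\Lambda=V(\ell_{i,j_i}\mid i\in I),\qquad |I|=n-r.$$
As $\ell$ is general, no other form $\ell_{ij}$ vanishes at the generic point of
$\Lambda$. For $i\in I$ take $J$ to consist of $i$ and the complement of $I$. At
that generic point $\prod_{h\in J}w_h$ is a unit times $\ell_{i,j_i}$. Therefore
the ideal of $X$ annihilates $\widetilde{N(\ell)}$ at all generic points of $X$,
and by purity it does so everywhere.\finis

\begin{Prop}\label{arrangement}
If $r<n$, then every component of $\cM_n$ contains an admissible object which
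lives on an arrangement.
\end{Prop}

Proof. Take $(\widetilde N,s)$ as in Lemma~\ref{multigraded}, and choose
$C_\bullet$ such that a basis element of $C_0$ of multidegree $0$ maps to $s$.
This basis element gives a section $s(\ell)$ of $\widetilde{N(\ell)}$. In the
case of $M_n(P)$ we omit the section. By Lemma~\ref{distraction} we have a flat
family over $U$, and it is admissible over an open subset containing $\ell^0$.
This subset is irreducible and contains a general $\ell$.\finis

\begin{Theorem}\label{hypersurface}
Let $r<n$ and let $\PP^{r+1}\subseteq\PP^n$ be a linear subspace. Then the image
of $\cM_{r+1}\to\cM_n$ meets every component of $\cM_n$.
\end{Theorem}

Proof. Let $n\geq r+2$, and let $(F,s)$ be admissible and live on an arrangement
$X$. We show that its component contains an admissible object which lives on an
arrangement in a hyperplane. The theorem then follows from
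Proposition~\ref{arrangement} by repeating this step, since $GL_{n+1}$ is
transitive on the linear subspaces of dimension $r+1$.

Choose a point $p\notin X$ which lies on none of the finitely many subspaces of
dimension $r+1$ containing two irreducible components of $X$. In coordinates with
$p=(0:\dots:0:1)$ consider
$$\Phi:X\times\A^1\lra\PP^n\times\A^1,\qquad
(x,t)\mapsto((x_0:\dots:x_{n-1}:tx_n),t).$$
We have $\Phi^*\cO(1)=\cO(1)$, and $\Phi$ is finite. So the direct image of the
constant family $(F,s)$ is flat over $\A^1$, and its formation commutes with base
change. Its fibres for $t\neq0$ are translates of $(F,s)$. Its fibre for $t=0$ is
$(\pi_*F,s)$, where $\pi$ is the projection from $p$ to $V(x_n)$.

The sheaf $\pi_*F$ is pure and lives on the arrangement $X'=\pi(X)$. By the
choice of $p$, distinct irreducible components of $X$ have distinct images.
Hence $\cO_{X'}\to\pi_*\cO_X$ is an isomorphism at the generic points of $X'$.
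If $(F,s)$ is a pair, this shows that $(\pi_*F,s)$ is a pair.

In the other two cases it suffices to test semistability on the saturated
subsheaves $G\subseteq\pi_*F$. A local section of $\pi_*F$ belongs to $G$ if and
only if it does so at the generic points of $X'$. Thus $G$ is a
$\pi_*\cO_X$-submodule, and $G=\pi_*G'$ for a subsheaf $G'\subseteq F$. The
sheaves $G$ and $G'$ have the same Hilbert polynomial, and one contains $s$ if
and only if the other does. So $(\pi_*F,s)$ is admissible.\finis

\begin{Example}
Projection alone would not be enough. Let $C\subseteq\PP^3$ be defined by the
ideal $(x_0,x_1)^2$. Then $\cO_C$ is a stable sheaf with Hilbert polynomial
$3m+1$, and $(\cO_C,1)$ is a pair. Every projection from a point outside $C$
gives $\pi_*\cO_C\simeq\cO_{2L}\oplus\cO_L(-1)$ for a line $L$ in the plane. This
sheaf is unstable, and no section generates it at the generic point. The
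distraction
$$(\ell_{00}\ell_{01},\ \ell_{00}\ell_{10},\ \ell_{10}\ell_{11})$$
defines a chain of three lines for general $\ell$, and this chain projects
birationally onto a triangle.
\end{Example}

\section{Spaces of pairs are connected}
\label{pairs}

The main case is $\cE=\cO$ and $n=r+1$, which we treat by induction on the
multiplicity. To start the induction we use two known results, valid in every
characteristic. The scheme parameterizing the graded ideals of $S$ with a given
Hilbert function is connected (Pardue \cite{Pardue}), and if it is not empty it
contains a lexicographic ideal (Macaulay \cite{Macaulay}).

\begin{Lemma}\label{base}
If $r=n$, then $Q_n(\cO,P)$ is connected.
\end{Lemma}

Proof. Here $F$ is torsion free of rank one. So $F=\mathcal I_Z(a)$ for a
subscheme $Z$ of codimension at least two, and $P$ determines $a$ and the Hilbert
polynomial of $Z$. Any non-zero section of $F$ makes it a pair. Hence
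$Q_n(\cO,P)$ is the image of the projective scheme
$$Y=\{(Z,[s])\in\Hilb\times\PP(S_a)\mid s\in H^0(\mathcal I_Z(a))\}.$$
The non-empty fibres of $Y\to\Hilb$ are projective spaces. It therefore suffices
to show that the image $Y'$ of this map is connected.

Let $Z\in Y'$. The graded ideals with the same Hilbert function as the saturated
ideal of $Z$ are non-zero in degree $a$. They define a connected subset of $Y'$
which contains $Z$ and the subscheme of a lexicographic ideal. Two lexicographic
ideals with the same Hilbert polynomial agree in large degrees, so this
subscheme does not depend on $Z$.\finis

Now let $n=r+1\geq2$. We define the \emph{height} of a pair $(F,s)$ as the least
integer $a$ such that
$$\Hom(F,\cO_H(a))\neq0\quad\mbox{for some hyperplane }H,$$
and as $\infty$ if there is no such integer. By Lemma~\ref{extend}(1) a non-zero
homomorphism $F\to\cO_H(a)$ maps $s$ to a non-zero section. So the height is not
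negative. The dimension of $\Hom(F,\cO_H(a))$ is upper semicontinuous on the
product of $Q_n(\cO,P)$ with the dual projective space. Hence the pairs of height
at most $a$ form a closed $GL_{n+1}$-stable subset of $Q_n(\cO,P)$.

\begin{Prop}\label{height}
If $n=r+1\geq2$ and $d\geq2$, then every component of $Q_n(\cO,P)$ contains a
pair of height $0$.
\end{Prop}

Proof. Let $B$ be the Borel subgroup which stabilizes the ideals
$(x_0,\dots,x_i)$. We first describe a pair $(F,s)$ fixed by $B$. The image of
$s:\cO\to F$ is the structure sheaf of a $B$-stable hypersurface of degree $d$,
so it is $\cO/(x_0^d)$. The cokernel has $B$-stable support of codimension at
least two, and so it is annihilated by $x_1^e$ for some $e\geq0$. Multiplication
with $x_1^e$ embeds $F$ into $(\cO/(x_0^d))(e)$, and the image is $T$-stable.
Therefore
$$F=\bigl(I/(x_0^d)\bigr)^{\sim}(e),\qquad s=x_1^e,$$
for a monomial ideal $I$ which contains $x_0^d$ and $x_1^e$.

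Let $b\leq e$ be the least exponent of $x_1$ in a monomial of $I$ not divisible
by $x_0$. Then
\begin{equation}\label{containment}
I\subseteq(x_0,x_1^b).
\end{equation}
The image of $I$ in $S/(x_0)$ is $x_1^b$ times an ideal which contains a power
of $x_1$ and a monomial prime to $x_1$. So the restriction of $F$ to $V(x_0)$,
which has rank one, has double dual $\cO_{V(x_0)}(e-b)$. Thus $(F,s)$ has height
$e-b$.

Let $\cC$ be a component. By Lemma~\ref{fixed} it contains a $B$-fixed pair, so
the least height $a$ on $\cC$ is finite. By the same lemma there is a $B$-fixed
pair $(F,s)$ in $\cC$ of height $a$. We use the above notation for it and assume
that $a=e-b>0$. We shall construct a pair in $\cC$ of smaller height.

Apply the construction of Section~\ref{reduction} to $N=S/I$, with $C_0=S$ and
with monomial relations which include $x_0^d$ and $x_1^e$. Then
$N(\ell)=S/I(\ell)$, and $I(\ell)$ contains
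$$f=\ell_{00}\ell_{01}\cdots\ell_{0,d-1}\qquad\mbox{and}\qquad
g=\ell_{10}\ell_{11}\cdots\ell_{1,e-1}.$$
By (\ref{containment}) we have
\begin{equation}\label{containment2}
I(\ell)\subseteq(\ell_{00},g'),\qquad\mbox{where }
g'=\ell_{10}\cdots\ell_{1,b-1}.
\end{equation}
Shrink the neighbourhood $U$ of $\ell^0$ so that $f$ and $g$ are non-zero and
coprime on it. The sheaves
$$F(\ell)=\bigl(I(\ell)/(f)\bigr)^{\sim}(e)$$
are the kernels of a surjection between flat families, so they are flat over $U$.
They are pure, being subsheaves of $(\cO/(f))(e)$, and $g$ generates them at the
generic points of $V(f)$. Hence $(F(\ell),g)$ is a pair in $\cC$ for all
$\ell\in U$.

Fix a general $\ell\in U$, and put $z=\ell_{00}$, $y=\ell_{01}$ and $X=V(f)$.
Since $d\geq2$, the hyperplanes $H=V(z)$ and $H'=V(y)$ are both contained in $X$.
Let $\ell(t)$ be obtained from $\ell$ by replacing the single form $\ell_{1,e-1}$
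with
$$t\ell_{1,e-1}+(1-t)y.$$
This does not change $f$, and it does not change $g'$ because $b<e$. The form $g$
becomes a form $g_t$ depending polynomially on $t$, and $g_0$ is divisible by $y$
but not by $z$. As $\ell(1)\in U$, the generic point of this line lies in $U$. It
defines a pair over $K=k(t)$, which extends to a family $(\cF,s)$ over
$R=k[t]_{(t)}$. The special fibre $(F_0,s_0)$ belongs to $\cC$.

The inclusion $\cF_K\subseteq\cO_X(e)_K$ maps $s$ to $g_t$. By
Lemma~\ref{extend}(2) it extends to $\mu:\cF\to\cO_X(e)_R$. On the special fibre
we get
$$\mu_0:F_0\lra\cO_X(e),\qquad\mu_0(s_0)=g_0.$$
We have two constraints on its image. Let $W=V(z,g')\subseteq X$. The composition
of $\mu$ with $\cO_X(e)_R\to\cO_W(e)_R$ vanishes over $K$ by
(\ref{containment2}), and hence over $R$. So the image of $\mu_0$ lies in the
ideal $(z,g')$. Moreover the composition $F_0\to\cO_{H'}(e)$ maps $s_0$ to zero,
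and so it vanishes by Lemma~\ref{extend}(1). So the image of $\mu_0$ also lies
in the ideal $(y)$.

The composition $F_0\to\cO_H(e)$ is non-zero, since $z$ does not divide $g_0$. Its
image is divisible by $g'$ and by $y$. These two forms are coprime on $H$,
because $\ell$ is general and $n\geq2$. Dividing by $yg'$ we obtain a non-zero
homomorphism
$$F_0\lra\cO_H(e-b-1).$$
This contradicts the minimality of $a$.\finis

\begin{Prop}\label{onesection}
The space $Q_n(\cO,P)$ is connected for all $n$ and $P$.
\end{Prop}

Proof. By Lemma~\ref{base} and Theorem~\ref{hypersurface} we may assume that
$n=r+1$. If $r=0$, the space is $\Hilb^d(\PP^1)=\PP^d$. Let $r\geq1$. If $d=1$,
then every pair lives on a hyperplane, which $GL_{n+1}$ moves to a fixed one, and
Lemma~\ref{base} applies.

Let $d\geq2$ and put $P'(m)=P(m+1)-\binom{m+1+r}{r}$. This polynomial has
multiplicity $d-1$, so $Q_n(\cO,P')$ is connected by induction. Given
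$(F',s')\in Q_n(\cO,P')$ and a linear form $z\neq0$, let $F$ be the cokernel of
$$(z,-s'):\cO(-1)\lra\cO\oplus F'(-1),$$
and let $s$ be the image of $(1,0)$. With $H=V(z)$ there is an exact sequence
$$0\lra F'(-1)\lra F\lra\cO_H\lra0,$$
and $\coker s\simeq(\coker s')(-1)$. So $(F,s)$ is a pair with Hilbert polynomial
$P$. The same sequence shows that the construction preserves flat families. We
get a morphism
$$(S_1\setminus\{0\})\times Q_n(\cO,P')\lra Q_n(\cO,P)$$
with connected image. By Proposition~\ref{height} it is enough to see that this
image contains every pair $(F,s)$ of height $0$.

For such a pair there is a homomorphism $\nu:F\to\cO_H$ with $\nu(s)=1$, where
$H=V(z)$. Put $F'=(\ker\nu)(1)$ and $s'=zs$. The map $\cO\oplus F'(-1)\to F$
given by $s$ and the inclusion is surjective. If $(u,v)$ lies in its kernel, then
applying $\nu$ shows that $z$ divides $u$. So the kernel is the image of
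$(z,-s')$. As $F'$ is pure and $\coker s'\simeq(\coker s)(1)$, we have
$(F',s')\in Q_n(\cO,P')$.\finis

\begin{Theorem}\label{husks}
Let $\cE$ be a direct sum of line bundles on $\PP^n$. Then $Q_n(\cE,P)$ is
connected for every $P$.
\end{Theorem}

Proof. Write $\cE=\bigoplus_{j=1}^u\cO(-m_j)$ with $m_1\leq\dots\leq m_u$. We use
induction on $u$. For $u=1$ the claim is Proposition~\ref{onesection}, up to a
twist. Let $u\geq2$, and let $\cC$ be a component. We shall use the following
remark. For a fixed sheaf $F$, the homomorphisms $\alpha$ which make it an
$\cE$-pair form an open subset of $\Hom(\cE,F)$. So the component of
$(F,\alpha)$ depends only on $F$.

The torus $(k^*)^u$ acts by scaling the summands of $\cE$. Let $(F,\alpha)\in\cC$
be a fixed point, and choose distinct $\lambda_1,\dots,\lambda_u\in k^*$. There
is an automorphism $\varphi$ of $F$ with $\varphi\alpha_j=\lambda_j\alpha_j$ for
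all components $\alpha_j$ of $\alpha$. By Lemma~\ref{extend}(1) we have
$\prod_j(\varphi-\lambda_j)=0$. The eigenspaces give a decomposition
$$(F,\alpha)=\bigoplus_{j=1}^u(F_j,\alpha_j),$$
where each summand is zero or an $\cO(-m_j)$-pair of dimension $r$. We may move
the summands independently in their own components without leaving $\cC$.

Suppose that $r<n$. By Proposition~\ref{arrangement} we may assume that each
non-zero $F_j$ lives on an arrangement $X_j$. After general translations no two
of the $X_j$ share an irreducible component. Choose forms $h_j$ of degree
$m_u-m_j$ such that $h_j$ vanishes on no irreducible component of $X_j$. Then
$$\sigma=\sum_j\alpha_jh_j:\cO(-m_u)\lra F$$
is surjective at the generic points of the support. By the remark,
$(F,(0,\dots,0,\sigma))$ lies in $\cC$. Thus every component meets the image of
the connected space $Q_n(\cO(-m_u),P)$.

Suppose that $r=n$, so that $F$ has rank $d\leq u$. If $d<u$, some $F_j$ is zero.
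For $i<j$ compose $\alpha_i$ with a non-zero map $\cO(-m_{i+1})\to\cO(-m_i)$.
Together with the $\alpha_i$ for $i>j$ these maps make $F$ a pair for
$\bigoplus_{i\geq2}\cO(-m_i)$. Again every component meets the image of a space
which is connected by induction.

There remains the case $r=n$ and $d=u$. We claim that $\cC$ contains the direct
sum of a pair for $\cE'=\bigoplus_{j<u}\cO(-m_j)$ and the identity of
$\cO(-m_u)$. These direct sums form a connected set by induction, so the claim
completes the proof. To prove it we only move the last two summands. After a
twist we may thus assume that $\cE=\cO(c)\oplus\cO$ with $c\geq0$.

Passing to double duals we have $F_1\subseteq\cO(c+a_1)$ and
$F_2\subseteq\cO(a_2)$, and $\alpha_i$ is a form $g_i$ of degree $a_i$. Let
$h\neq0$ be a form of degree $c$. After translating $F_2$ we may assume that
$g_2$ is coprime to $hg_1$. The homomorphism
$$\left(\begin{array}{cc}g_1&t^{-1}hg_1\\0&g_2\end{array}\right):
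\cO(c)\oplus\cO\lra F_1\oplus F_2$$
is an $\cE$-pair over $k(t)$. Its limit $(F_0,\alpha_0)$ at $t=0$ lies in $\cC$.
Let $p_1$ and $p_2$ be the maps from $F_1\oplus F_2$ to $\cO(c+a_1)$ and
$\cO(a_2)$. Lemma~\ref{extend}(2) applies to $tp_1$ and to $p_2$. It yields
$\mu_1:F_0\to\cO(c+a_1)$ and $\mu_2:F_0\to\cO(a_2)$ with
$$\mu_1\alpha_0=(0,hg_1),\qquad\mu_2\alpha_0=(0,g_2).$$
By Lemma~\ref{extend}(1) we have $g_2\mu_1=hg_1\mu_2$. Since $g_2$ and $hg_1$ are
coprime, $\mu_2=g_2\nu$ for a homomorphism $\nu:F_0\to\cO$, and
$\nu\alpha_0=(0,1)$. Hence $(F_0,\alpha_0)$ is the direct sum of
$\cO(c)\to\ker\nu$ and the identity of $\cO$.\finis

\begin{Cor}
The stack of pure sheaves on $\PP^n$ with Hilbert polynomial $P$ is connected.
\end{Cor}

Proof. Any two such sheaves are quotients of the same sum of line bundles $\cE$.
So both occur in the universal family over $Q_n(\cE,P)$.\finis

\section{Consequences for semistable sheaves and pairs}
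\label{consequences}

For $r=1$, Theorem~\ref{hypersurface} leaves us with sheaves on the plane. We
recall their standard description by complexes with two terms. Let $p\in\PP^2$,
choose coordinates with $p=(0:0:1)$, and let $\pi$ be the projection from $p$ to
$\PP^1$. If $F$ is pure with Hilbert polynomial $dm+\chi$ and $p$ is not in its
support, then
$$\pi_*F=\cV=\bigoplus_{i=1}^d\cO_{\PP^1}(e_i),\qquad e_1\geq\dots\geq e_d,
\qquad\sum_i(e_i+1)=\chi.$$
Multiplication with $x_2$ is a homomorphism $\phi:\cV\to\cV(1)$, and $F$ is the
cokernel $F_\phi$ of
$$x_2-\phi:\bigoplus_i\cO_{\PP^2}(e_i-1)\lra\bigoplus_i\cO_{\PP^2}(e_i).$$
Conversely this map is injective for every $\phi$. So the $F_\phi$ form a flat
family of pure sheaves over the affine space $\Hom(\cV,\cV(1))$, with
$\pi_*F_\phi=\cV$. Subsheaves of $F_\phi$ correspond to $\phi$-invariant
subsheaves of $\cV$.

In characteristic zero the following lemma is contained in Le Potier's theorem
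\cite{LePotier1}. We include an argument which works in every characteristic.

\begin{Lemma}\label{plane}
The space $M_2(dm+\chi)$ is connected.
\end{Lemma}

Proof. Choose $m$ such that all semistable sheaves with this Hilbert polynomial
are $m$-regular, and put $v=dm+\chi$. The moduli space is the image of the open
subscheme $Y$ of the Quot scheme which parameterizes the semistable quotients
$\cO(-m)^v\to F$ inducing an isomorphism $k^v\simeq H^0(F(m))$. The kernel $L$
of such a quotient satisfies $\Ext^2(L,F)\simeq\Ext^3(F,F)=0$. By
\cite[Proposition 2.2.8]{HL} each irreducible component of $Y$ has dimension at
least
$$\dim\Hom(L,F)-\dim\Ext^1(L,F)=v^2-\chi(F,F)=v^2+d^2.$$

Let $Y_p\subseteq Y$ be the open subset where the support avoids $p$. It is the
union of finitely many strata, one for each type $\cV$. A stratum is the image of
an open subset of $GL_v\times\Hom(\cV,\cV(1))$, under a map which is constant on
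the orbits of a free action of $\Aut\cV$. So it is irreducible, of dimension at
most
$$v^2+\dim\Hom(\cV,\cV(1))-\dim\Hom(\cV,\cV)
=v^2+\#\{(i,j)\mid e_i-e_j\geq-1\}.$$
This is less than $v^2+d^2$ unless $e_1-e_d\leq1$, and only one type $\cV$
satisfies this condition. Hence $Y_p$ is irreducible or empty. Any two points of
$Y$ lie in a common $Y_p$, and so $Y$ is connected.\finis

\begin{Theorem}\label{sheaves}
The space $M_n(dm+\chi)$ is connected for all $n$, $d$ and $\chi$.
\end{Theorem}

Proof. For $n=1$ it has at most one point. For $n\geq2$ combine
Theorem~\ref{hypersurface} and Lemma~\ref{plane}.\finis

In the rest of the paper $k=\C$. For large $\delta$ the space
$M_n^\delta(dm+\chi)$ is the space of stable pairs, and for small $\delta$ it
maps to $M_n(dm+\chi)$. Connectedness holds at every stage in between, including
the critical values of $\delta$.

\begin{Theorem}\label{delta}
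For all $n\geq2$ and all $\delta>0$ the space $M_n^\delta(dm+\chi)$ is connected.
\end{Theorem}

Proof. By Theorem~\ref{hypersurface} we may take $n=2$. We first recall why
$Q=Q_2(\cO,dm+\chi)$ is irreducible if it is not empty. By
\cite[Appendix B]{PT3} it is the relative Hilbert scheme
$$\{(C,Z)\in|\cO(d)|\times\Hilb^c(\PP^2)\mid Z\subseteq C\},$$
where $c=\chi-d(3-d)/2$. This is locally defined by $c$ equations in a smooth
variety of dimension $\dim|\cO(d)|+2c$. The subschemes of length $j$ supported at
one point of the plane form a family of dimension $j-1$ by \cite{Briancon}, so
the fibres of $Q\to|\cO(d)|$ have dimension at most $c$. Therefore every
irreducible component of $Q$ dominates $|\cO(d)|$. The fibre over a smooth curve
is its symmetric power, and so $Q$ is irreducible.

The $\delta$-semistable members of $Q$ form an open subset, whose image in
$M_2^\delta(dm+\chi)$ is thus connected. We show that this image meets every
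component. Let $(F,s)$ be $\delta$-semistable and write $F=F_\phi$ as above.
Divide $e_1,\dots,e_d$ into blocks by cutting wherever $e_i-e_{i+1}\geq2$.

We claim that $s$ has a non-zero component in the last block. If there is only
one block, this says $s\neq0$. Otherwise the sum of all blocks but the last is
$\phi$-invariant for degree reasons. It defines a subsheaf $G$ with $d(G)<d$ and
$\chi(G)/d(G)>\chi/d$, so semistability gives $s\notin H^0(G)$. The claim implies
that the largest $e_i$ in each block is non-negative.

Define a block diagonal map $\phi'$ as follows. On each block it is the sum of
non-zero maps $\cO(e_i)\to\cO(e_{i+1}+1)$ between consecutive summands and of
multiplication with a linear form, where different blocks receive different
forms. Let $s'$ be a sum of non-zero sections of the first summands of the
blocks. At the generic point of $\PP^1$ the section $s'$ is a cyclic vector for
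$\phi'$. Hence $(F_{\phi'},s')$ belongs to $Q$.

In the affine space $\Hom(\cV,\cV(1))\oplus H^0(\cV)$ the $\delta$-semistable
objects and the members of $Q$ now form two non-empty open subsets, and so they
meet. The first of them is connected and contains $(\phi,s)$.\finis

The deformation of Section~\ref{reduction} also gives a result in positive rank.
Guimar\~aes and Jardim \cite{GJ} studied the semistable subsheaves of $\cO^\rho$
of finite colength $c$, and proved irreducibility of their moduli space on
$\PP^3$ for $c\leq10$.

\begin{Prop}\label{quasitrivial}
Let $n\geq3$, $\rho\geq1$ and $P(m)=\rho\binom{m+n}{n}-c$ with $c\in\Z$. Then
$M_n(P)$ is connected. In particular, on $\PP^3$ every moduli space of semistable
sheaves of positive rank with $c_1=c_2=0$ is connected.
\end{Prop}

Proof. Let $F$ be semistable with Hilbert polynomial $P$. Its double dual
$F^{**}$ is slope semistable with $c_1=0$ and $c_2\leq0$, and Bogomolov's
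inequality gives $c_2=0$. By \cite[Theorem 2]{SimpsonH} such a reflexive sheaf is
an iterated extension of slope stable bundles with vanishing Chern classes. These
bundles are flat \cite{UY}, and hence trivial. Since $H^1(\cO)=0$ we get
$F^{**}\simeq\cO^\rho$, and $F^{**}/F$ has length $c$. We may assume that $c>0$.

By Lemma~\ref{multigraded} each component contains a sheaf $F=\widetilde N$ with
$N$ multigraded. The double dual $N^{**}$ is reflexive with associated sheaf
$\cO^\rho$. So it is a multigraded free module with $\rho$ basis elements of
total degree $0$. Apply Lemma~\ref{distraction}, with $r=0$, to the cokernel of
$N\to N^{**}$ and a resolution with $C_0=N^{**}$. We obtain a flat family of
quotients of $\cO^\rho$ over an irreducible base. One of the kernels is $F$, and
the general quotient lives on a reduced finite set.

Hence each component contains the semistable kernel of a surjection
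$$\cO^\rho\lra\bigoplus_{i=1}^c\cO_{p_i},$$
where the points $p_i$ need not be distinct. The surjections of this form with
semistable kernel are parameterized by an open subset of the irreducible variety
$(\PP^n\times\C^\rho)^c$. So there is at most one component.\finis

\begin{Remark}
For $r\geq2$ the connectedness of $M_n(P)$ in general remains open. By
Theorem~\ref{hypersurface} only torsion free sheaves and sheaves on hypersurfaces
have to be considered. The proof of Proposition~\ref{height} does not carry over
to them, because its control of the limit comes from Lemma~\ref{extend}, which
needs a section generating the sheaf at its generic points.
\end{Remark}

\end{document}
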